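\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cf}{\mathbf{c}}
\newcommand{\ef}{\mathbf{e}}
\newcommand{\uf}{\mathbf{u}}
\newcommand{\vf}{\mathbf{v}}
\newcommand{\wf}{\mathbf{w}}
\newcommand{\xf}{\mathbf{x}}
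\newcommand{\yf}{\mathbf{y}}
\newcommand{\origin}{\mathbf{0}}
\newcommand{\sym}[1]{[\,#1 \mid -#1\,]}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Symmetric edge polytopes and a Gaussian integral]{On the classification of symmetric edge polytopes via a Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Al\`i, Juhnke-Kubitzke and Koch proved that symmetric edge polytopes, and their generalizations to simple regular matroids, are classified up to unimodular equivalence by the underlying matroid. We give a short, self-contained proof. The hard direction, which previously rested on Camion's signing lemma, is obtained by differentiating one Gaussian integral. The argument needs no normal form, no auxiliary graph and no induction, and it applies to any two real matrices of full row rank whose maximal minors agree up to sign.
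\end{abstract}

\maketitle

\section{Introduction}

Symmetric edge polytopes, introduced in \cite{MHNOH}, turn graphs into centrally symmetric lattice polytopes whose facets and triangulations are governed by cuts and cycles \cite{HJM, DDM}. For a finite simple graph $G$ with vertices $1, \ldots, m$, the polytope in question is
\[
\Pc_G \coloneqq \conv\{\ef_i - \ef_j,\ \ef_j - \ef_i \mid \{i,j\} \in E(G)\} \subseteq \RR^m.
\]
More generally, any integer matrix $M$ gives a polytope $\Pc_M \coloneqq \conv\sym{M}$, the convex hull of its columns and their negatives. One recovers $\Pc_G$ from a signed incidence matrix of $G$.

D'Al\`i, Juhnke-Kubitzke and Koch \cite{DJK} studied $\Pc_M$ when $M$ is a full-rank weakly unimodular representation of a regular matroid. Their main result says that the polytope and the matroid carry the same information. The matroid determines $\Pc_M$ and its polar up to unimodular equivalence \cite[Theorem 3.2]{DJK}, and a simple matroid can be recovered from $\Pc_M$ \cite[Theorem 4.5]{DJK}. In particular, $\Pc_G$ and $\Pc_H$ are unimodularly equivalent exactly when $G$ and $H$ have isomorphic graphic matroids \cite[Theorem 4.6]{DJK}. We reprove these three statements in full as Theorems \ref{thm:unique}, \ref{thm:converse} and \ref{thm:graphs}.

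The difficulty lies in the first statement. The matroid knows the maximal minors of $M$ only up to sign, and one must show that all the sign discrepancies between two representations can be repaired at once. In \cite{DJK} both matrices are put into a totally unimodular standard form, compared modulo $2$, and then matched by Camion's signing lemma \cite{Camion}, \cite[Lemma 10.1.7]{Oxley}. That lemma in turn needs a combinatorial proof. In the standard argument one builds a bipartite graph from the nonzero entries and normalizes the signs along a spanning forest. One then reaches the remaining entries through chordless cycles, by induction or a minimal counterexample, evaluating the determinant attached to such a cycle. This is also the method of Brylawski and Lucas \cite{BL} and of Lenz \cite{Lenz}.

Our proof replaces all these steps by one observation. By the Cauchy--Binet formula, the matroid determines a Gaussian integral over the row space of $M$. Hence it determines the Gaussian mean of every polynomial that is even in each variable. Among these polynomials there is a nonnegative one that vanishes exactly on the images of the row space under sign changes. Its mean is zero for $M$, so it is zero for any other weakly unimodular representation of full rank, and this gives the signs we want (Proposition~\ref{prop:signs}). No individual sign is ever chosen or tracked, and disconnected matroids need no separate treatment. For the converse we keep the outline of \cite{DJK}, but we avoid both reflexivity and the standard form.

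Only the proof is claimed to be new, and we have not found it elsewhere. Proposition~\ref{prop:signs} itself is known: it follows from the theorem of Engel and Schneider \cite{ES} on symmetric matrices with equal principal minors, applied to orthogonal projections (see \cite[Section 4]{DFRS} and \cite[Section 5.2]{KMV} for the translation). The integral we use is classical, and it underlies the case $\beta = 1/2$ of the results of Scott and Sokal \cite[Section 1.2]{SS} on inverse powers of basis generating polynomials. The link between $\det(M \diag(\xf) M^T)$ and the squared coordinates on the row space appears in the work of Bloch, Esnault and Kreimer \cite[Section 1]{BEK}. For recent related work, see \cite{Villacis} on principal minors and absolute values, and \cite[Section 10]{Abas} on recovering a Gaussian correlation matrix from absolute moments. None of these results is used below.

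Section~\ref{sec:prelim} fixes the terminology and recalls the two formulas we need. In Section~\ref{sec:unique} we pass from the matroid to the polytope, and in Section~\ref{sec:converse} we go back and treat graphs. Section~\ref{sec:future} contains a closing question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular matroids}
Our matroid terminology is that of \cite{Oxley}. The matroid represented by a real matrix has the column indices as its ground set, with independence meaning linear independence. It is \emph{simple} if no column is zero and no two columns are proportional.

\begin{notation}
Let $M \in \RR^{r \times n}$. For $B \subseteq [n] \coloneqq \{1, \ldots, n\}$, we write $M_B$ for the submatrix with columns in $B$. The row space of $M$ is $\row(M) \coloneqq \{M^T\uf \mid \uf \in \RR^r\}$. We write $\Dc$ for the group of diagonal $n \times n$ matrices with diagonal entries $\pm 1$.
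\end{notation}

\begin{definition}
An integer matrix is \emph{totally unimodular} if all its minors lie in $\{0, \pm 1\}$. A matrix $M \in \ZZ^{r \times n}$ is \emph{full-rank weakly unimodular} if it has rank $r > 0$ and all its $r \times r$ minors lie in $\{0, \pm 1\}$. The matroids represented by matrices of the latter kind are the \emph{regular} matroids of positive rank.
\end{definition}

Thus, if $M$ is full-rank weakly unimodular and $|B| = r$, then
\begin{equation}\label{eq:bases}
\det(M_B)^2 = \begin{cases} 1 & \text{if $B$ is a basis of the matroid of $M$,}\\ 0 & \text{otherwise.}\end{cases}
\end{equation}
A signed incidence matrix of a graph $G$ is totally unimodular and represents the graphic matroid $\cM_G$ \cite[Section 5.1]{Oxley}.

\subsection{Unimodular equivalence and polarity}
Two lattice polytopes $\Pc$ and $\Qc$ are \emph{unimodularly equivalent} if some affine bijection between their affine hulls maps $\Pc$ onto $\Qc$ and restricts to a bijection between the lattice points of the hulls. For full-dimensional polytopes in $\RR^r$, this means that $\Qc = F\Pc + \vf$ with $F \in \GL_r(\ZZ)$ and $\vf \in \ZZ^r$. The same description holds for any two polytopes in a common ambient space, because the lattice points of a linear subspace form a direct summand of $\ZZ^r$.

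The \emph{polar} of $\Pc \subseteq \RR^r$ is $\Pc^{\Delta} \coloneqq \{\uf \in \RR^r \mid \uf \cdot \wf \leq 1 \text{ for all } \wf \in \Pc\}$.

\subsection{Two classical formulas}
For $M \in \RR^{r \times n}$ and $\xf \in \RR^n$, the Cauchy--Binet formula reads
\begin{equation}\label{eq:CB}
\det\bigl(M \diag(\xf) M^T\bigr) = \sum_{|B| = r} \det(M_B)^2 \prod_{i \in B} x_i.
\end{equation}
For a symmetric positive definite $Q \in \RR^{r \times r}$, the substitution $\uf = Q^{-1/2}\wf$ and the identity $\int_{\RR} e^{-\pi t^2}\,dt = 1$ give
\begin{equation}\label{eq:gauss}
\int_{\RR^r} e^{-\pi\, \uf^T Q \uf}\, d\uf = \det(Q)^{-1/2}.
\end{equation}

\section{From the matroid to the polytope}\label{sec:unique}

This section proves that the choice of representation does not matter.

\begin{theorem}\label{thm:unique}
Let $M, N \in \ZZ^{r \times n}$ be full-rank weakly unimodular matrices representing isomorphic matroids. Then there is $F \in \GL_r(\ZZ)$ with
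\[
\Pc_N = F\,\Pc_M \quad\text{and}\quad \Pc_N^{\Delta} = (F^T)^{-1}\,\Pc_M^{\Delta}.
\]
\end{theorem}

The work is done by the following statement about real matrices.

\begin{proposition}\label{prop:signs}
Let $M, N \in \RR^{r \times n}$ have rank $r$, and suppose that $\det(M_B)^2 = \det(N_B)^2$ for every $r$-element set $B \subseteq [n]$. Then $ND = FM$ for some $D \in \Dc$ and $F \in \RR^{r \times r}$.
\end{proposition}

\begin{proof}
For $\xf \in (0,\infty)^n$, formulas \eqref{eq:CB} and \eqref{eq:gauss} with $Q = M\diag(\xf)M^T$ give
\begin{equation}\label{eq:key}
\int_{\RR^r} \exp\Bigl(-\pi \sum_{i=1}^n x_i\, (M^T\uf)_i^2\Bigr)\, d\uf = \Bigl(\sum_{|B| = r} \det(M_B)^2 \prod_{i \in B} x_i\Bigr)^{-1/2}.
\end{equation}
By hypothesis, this function of $\xf$ is the same for $M$ and for $N$. Applying $-\pi^{-1}\,\partial/\partial x_i$ multiplies the integrand by $(M^T\uf)_i^2$. Differentiating repeatedly\footnote{This may be done under the integral sign. On $(1/2,\infty)^n$, each derivative of the integrand is bounded by a polynomial in $\uf$ times $e^{-\pi \|M^T\uf\|^2/2}$, which is integrable because $M^T$ is injective.} at $\xf = (1, \ldots, 1)$ and taking linear combinations, we find that
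\begin{equation}\label{eq:moments}
\int_{\RR^r} f(M^T\uf)\, e^{-\pi \|M^T\uf\|^2}\, d\uf = \int_{\RR^r} f(N^T\uf)\, e^{-\pi \|N^T\uf\|^2}\, d\uf
\end{equation}
for every polynomial $f(y_1, \ldots, y_n)$ that is even in each variable. Take
\[
f(\yf) \coloneqq \prod_{D \in \Dc} \dist\bigl(D\yf, \row(M)\bigr)^2,
\]
where $\dist$ is Euclidean distance. Each factor is a quadratic form in $\yf$, and changing the sign of a variable permutes the factors, so \eqref{eq:moments} applies.

The factor with $D = I$ vanishes on $\row(M)$, so the left side of \eqref{eq:moments} is zero. Since $f \geq 0$, it follows that $f(N^T\uf)$ is the zero polynomial in $\uf$. Hence one of its factors is the zero polynomial: there is a single $D \in \Dc$ such that $DN^T\uf \in \row(M)$ for all $\uf$. This says that $\row(ND) \subseteq \row(M)$, that is, $ND = FM$ for some $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
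Permuting the columns of $N$ does not change $\Pc_N$, so we may assume that the two matroids have the same bases. By \eqref{eq:bases} and Proposition~\ref{prop:signs}, we have $ND = FM$ with $D \in \Dc$. For any basis $B$, the integer matrices $M_B$ and $(ND)_B$ have determinant $\pm 1$, so $F = (ND)_B\, M_B^{-1} \in \GL_r(\ZZ)$. Now
\[
\Pc_N = \Pc_{ND} = \Pc_{FM} = F\,\Pc_M.
\]
Finally, $\uf \cdot F\wf = F^T\uf \cdot \wf$ shows that $\uf \in \Pc_N^{\Delta}$ if and only if $F^T\uf \in \Pc_M^{\Delta}$.
\end{proof}

\begin{example}
As in \cite[Example 3.3]{DJK}, represent the matroid of a triangle by
\[
M = \begin{bmatrix} 1 & 0 & 1 \\ 0 & 1 & 1 \end{bmatrix} \quad\text{and}\quad N = \begin{bmatrix} 1 & 0 & 1 \\ 0 & 1 & -1 \end{bmatrix}.
\]
For both matrices, \eqref{eq:key} equals $(x_1x_2 + x_1x_3 + x_2x_3)^{-1/2}$. The row space of $M$ is the plane $y_1 + y_2 = y_3$, and $f$ is a positive multiple of the fourth power of Heron's polynomial
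\[
(y_1 + y_2 + y_3)(-y_1 + y_2 + y_3)(y_1 - y_2 + y_3)(y_1 + y_2 - y_3).
\]
The second factor vanishes on $\row(N)$. It corresponds to $D = \diag(1,-1,1)$, and indeed $ND = \diag(1,-1)\,M$.
\end{example}

Incidence matrices do not have full row rank. To cover them, and all other totally unimodular matrices, it suffices to delete rows.

\begin{lemma}\label{lem:rows}
Let $A \in \ZZ^{m \times n}$ be totally unimodular of rank $r > 0$, and let $M$ consist of $r$ linearly independent rows of $A$. Then $M$ is full-rank weakly unimodular, it represents the same matroid as $A$, and $\Pc_M$ is unimodularly equivalent to $\Pc_A$.
\end{lemma}

\begin{proof}
The first claim holds because minors of $M$ are minors of $A$. Let $V$ be the column space of $A$, which is the affine hull of $\Pc_A$, and let $p \colon V \to \RR^r$ be the projection onto the chosen coordinates. It sends the columns of $A$ to those of $M$, so it is surjective, and hence bijective. Therefore the matroids agree and $p(\Pc_A) = \Pc_M$. The subgroup $p(V \cap \ZZ^m)$ of $\ZZ^r$ contains the columns of $M$, and these generate $\ZZ^r$ by \eqref{eq:bases}. Thus $p(V \cap \ZZ^m) = \ZZ^r$.
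\end{proof}

\section{From the polytope to the matroid}\label{sec:converse}

To reverse the construction, we read off the columns of $M$ from the vertices of $\Pc_M$.

\begin{lemma}\label{lem:vertices}
Let $M \in \ZZ^{r \times n}$ be a full-rank weakly unimodular matrix representing a simple matroid. Then the $2n$ columns of $\sym{M}$ are distinct, and they are the vertices of $\Pc_M$.
\end{lemma}

\begin{proof}
The columns are distinct by simplicity, and every vertex is a column. Suppose that some column $\cf$ is not a vertex, and write it as a convex combination $\cf = \sum_j \lambda_j \vf_j$ of vertices, with all $\lambda_j > 0$. No $\vf_j$ equals $\cf$, and not all of them equal $-\cf$, so we may assume that $\vf_1 \neq \pm\cf$. By simplicity, $\cf$ and $\vf_1$ are linearly independent. Complete them to a basis of $\RR^r$ by columns $\bb_3, \ldots, \bb_r$ of $M$. The linear form $\ell(\wf) \coloneqq \det(\wf, \vf_1, \bb_3, \ldots, \bb_r)$ takes values in $\{0, \pm 1\}$ on the columns of $\sym{M}$, and it vanishes at $\vf_1$ but not at $\cf$. Hence $1 = |\ell(\cf)| \leq \sum_{j \neq 1} \lambda_j < 1$, which is absurd.
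\end{proof}

\begin{theorem}\label{thm:converse}
Let $M$ and $N$ be full-rank weakly unimodular matrices representing simple matroids, and suppose that $\Pc_M$ and $\Pc_N$ are unimodularly equivalent. Then $M$ and $N$ have the same size $r \times n$, and $N = FMS$ for some $F \in \GL_r(\ZZ)$ and some signed permutation matrix $S$. In particular, the two matroids are isomorphic.
\end{theorem}

\begin{proof}
Both polytopes are full-dimensional, so $M$ and $N$ have the same number $r$ of rows and $\Pc_N = F\,\Pc_M + \vf$ with $F \in \GL_r(\ZZ)$. Then $\Pc_N$ is symmetric about both $\origin$ and $\vf$, hence invariant under translation by $2\vf$. As it is bounded, $\vf = \origin$. By Lemma~\ref{lem:vertices}, $F$ now maps the columns of $\sym{M}$ bijectively onto those of $\sym{N}$. It preserves antipodal pairs, so $FM$ and $N$ have the same columns up to order and sign.
\end{proof}

The statement for graphs follows at once.

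\begin{theorem}\label{thm:graphs}
For finite simple graphs $G$ and $H$, the polytopes $\Pc_G$ and $\Pc_H$ are unimodularly equivalent if and only if $\cM_G \cong \cM_H$.
\end{theorem}

\begin{proof}
If one of the graphs has no edges, both conditions say that the other has none. Otherwise, Lemma~\ref{lem:rows} replaces the two incidence matrices by full-rank weakly unimodular representations of the simple matroids $\cM_G$ and $\cM_H$, without changing the polytopes up to unimodular equivalence. Now apply Theorems \ref{thm:unique} and \ref{thm:converse}.
\end{proof}

\begin{remark}
Simplicity is no real restriction, as noted in \cite[Remark 4.1]{DJK}. Two proportional nonzero columns of a full-rank weakly unimodular matrix $M$ agree up to sign, as one sees by extending one of them to a basis and comparing determinants. So $\Pc_M$ is unchanged if we delete the zero columns and keep one column from each parallel class. By Theorems \ref{thm:unique} and \ref{thm:converse}, two such polytopes are unimodularly equivalent exactly when the simplifications of their matroids are isomorphic.
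\end{remark}

\section{Future directions}\label{sec:future}

The proof of Theorem~\ref{thm:converse} recovers the matroid from the affine type of $\Pc_M$, without reference to the lattice. We do not know whether still less information is enough.

\begin{question}
Is a simple regular matroid determined by the face lattice of its generalized symmetric edge polytope?
\end{question}

\begin{thebibliography}{MHNOH11}

\bibitem[Aba26]{Abas}
O.~Abas, \emph{Random width and brightness: polyhedral density theory, reconstruction, and Gaussian identifiability}, arXiv:2609.26202 (2026).

\bibitem[BEK06]{BEK}
S.~Bloch, H.~Esnault and D.~Kreimer, \emph{On motives associated to graph polynomials}, Comm. Math. Phys. \textbf{267} (2006), 181--225.

\bibitem[BL76]{BL}
T.~Brylawski and D.~Lucas, \emph{Uniquely representable combinatorial geometries}, Colloquio Internazionale sulle Teorie Combinatorie (Roma, 1973), Tomo I, Accad. Naz. Lincei, Rome, 1976, 83--104.

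\bibitem[Cam63]{Camion}
P.~Camion, \emph{Caract\'erisation des matrices unimodulaires}, Cahiers Centre \'Etudes Rech. Op\'er. \textbf{5} (1963), 181--190.

\bibitem[DDM22]{DDM}
A.~D'Al\`i, E.~Delucchi and M.~Micha{\l}ek, \emph{Many faces of symmetric edge polytopes}, Electron. J. Combin. \textbf{29} (2022); arXiv:1910.05193.

\bibitem[DFRS24]{DFRS}
K.~Devriendt, H.~Friedman, B.~Reinke and B.~Sturmfels, \emph{The two lives of the Grassmannian}, arXiv:2401.03684 (2024).

\bibitem[DJK23]{DJK}
A.~D'Al\`i, M.~Juhnke-Kubitzke and M.~Koch, \emph{On a generalization of symmetric edge polytopes to regular matroids}, arXiv:2307.04933 (2023).

\bibitem[ES80]{ES}
G.~M.~Engel and H.~Schneider, \emph{Matrices diagonally similar to a symmetric matrix}, Linear Algebra Appl. \textbf{29} (1980), 131--138.

\bibitem[HJM19]{HJM}
A.~Higashitani, K.~Jochemko and M.~Micha{\l}ek, \emph{Arithmetic aspects of symmetric edge polytopes}, Mathematika \textbf{65} (2019), 763--784.

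\bibitem[KMV26]{KMV}
E.~Kalashnikov, R.~Moraru and F.~Villacis, \emph{Abelianization and moment maps}, arXiv:2610.42123 (2026).

\bibitem[Len19]{Lenz}
M.~Lenz, \emph{Representations of weakly multiplicative arithmetic matroids are unique}, Ann. Comb. \textbf{23} (2019); arXiv:1704.08607.

\bibitem[MHNOH11]{MHNOH}
T.~Matsui, A.~Higashitani, Y.~Nagazawa, H.~Ohsugi and T.~Hibi, \emph{Roots of Ehrhart polynomials arising from graphs}, J. Algebraic Combin. \textbf{34} (2011), 721--749.

\bibitem[Oxl11]{Oxley}
J.~Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem[SS14]{SS}
A.~D.~Scott and A.~D.~Sokal, \emph{Complete monotonicity for inverse powers of some combinatorially defined polynomials}, Acta Math. \textbf{213} (2014), 323--392.

\bibitem[Vil26]{Villacis}
F.~Villacis, \emph{Principal minors and absolute values}, arXiv:2609.25499 (2026).

\end{thebibliography}

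\end{document}
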